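\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathsf F}
\newcommand{\sO}{\mathsf O}

\title{Fast diffusion and geometry of domain\\ at and below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ with $1<p<2$, or $\partial_tu=\Delta u^m$ with $0<m<1$, and vanish initially in a domain $\Omega$. For $\alpha$ above a critical value, Sakaguchi expressed the short time behavior of $\int_Bu^\alpha dx$, where $B$ is a ball touching $\partial\Omega$, through the principal curvatures at the point of contact. We find the leading term for every $\alpha>0$, under weaker regularity and for contact of any order. Below the critical value this term is nonlocal, and under local hypotheses it may be approached arbitrarily slowly. For bounded $C^2$ domains and positive data we also find the second term for every subcritical $\alpha$. In an explicit range it is the curvature term, with its constant continued meromorphically in $\alpha$. For $\partial_tu=\Delta u^m$ with smooth boundary and data, the continued curvature formula is proved in every dimension and for all but finitely many $\alpha>0$.
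\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a possibly unbounded domain, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. We write $\cA u$ for either $\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ with $1<p<2$ or $\Delta u^m$ with $0<m<1$. Given a bounded nonnegative $g\in C^0(\R^N)$, let $u$ be the bounded nonnegative solution of the initial-boundary value problem
\begin{equation}\label{ibvp}
\partial_tu=\cA u\ \text{ in }\Omega\times(0,\infty),\quad u=g\ \text{ on }\partial\Omega\times(0,\infty),\quad u=0\ \text{ on }\Omega\times\{0\},
\end{equation}
or of the Cauchy problem
\begin{equation}\label{cauchy}
\partial_tu=\cA u\ \text{ in }\R^N\times(0,\infty),\quad u=g\mathcal X_{\R^N\setminus\Omega}\ \text{ on }\R^N\times\{0\}.
\end{equation}
Unless we say otherwise, each statement concerns both equations and both problems. The following constants let us treat them together:
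\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccccc}
\cA u&q&k&\sigma=qk&\gamma&c_0\\ \hline
\operatorname{div}(|\nabla u|^{p-2}\nabla u)&p&\frac1{2-p}&\frac p{2-p}&2&\frac1\sigma\big(\frac{2p(p-1)}{2-p}\big)^{k}\\
\Delta u^m&2&\frac1{1-m}&\frac2{1-m}&\frac{\sqrt{2-m^2}-m}{1-m}&\big(\frac{2m(1+m)}{1-m}\big)^{k}
\end{array}
\]
When $\Omega=\{x_N>0\}$ and $g\equiv\beta$, the solution has the form $\varphi_\beta(t^{-1/q}x_N)$. The profile depends on which problem is solved, and $\varphi_\beta(\xi)=\beta\varphi_1(\beta^{1/\sigma}\xi)$. We shall see in Section~\ref{s2} that, for $\beta>0$ and a constant $a>0$,
\begin{equation}\label{tail}
\varphi_\beta(\xi)=c_0\xi^{-\sigma}\big(1-a\beta^{-\gamma/\sigma}\xi^{-\gamma}+O(\xi^{-2\gamma})\big)\quad\text{as }\xi\to\infty,
\end{equation}
and that in any domain the limit
\[
v(x)=\lim_{t\to0^+}t^{-k}u(x,t)\qquad(x\in\Omega)
\]
exists and solves $\cA v=kv$.

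We call $\partial\Omega$ \emph{twice differentiable at} $y_0$, with principal curvatures $\kappa_1,\dots,\kappa_{N-1}$, if in suitable orthonormal coordinates centered at $y_0$ the following holds. For every $\eta>0$, in some neighborhood of $y_0$,
\begin{equation}\label{twice}
\{\psi>\eta|x|^2\}\subset\Omega\subset\{\psi>-\eta|x|^2\},\quad\text{where }\psi(x)=x_N-\frac12\sum_{j<N}\kappa_jx_j^2 .
\end{equation}
Thus $\partial\Omega$ need not even be a graph. Our basic hypothesis is
\begin{itemize}
\item[(H)] $B=B_R(x_0)\subset\Omega$, $\overline B\cap\partial\Omega=\{y_0\}$, $\partial\Omega$ is twice differentiable at $y_0$, and $\beta=g(y_0)>0$.
\end{itemize}
With $\omega_{N-1}$ the volume of the unit ball of $\R^{N-1}$, we put
\[
I(t)=\int_Bu(x,t)^\alpha dx,\qquad \nu=\frac{N+1}2,\qquad
G=2^{\frac{N-1}2}\omega_{N-1}\prod_{j=1}^{N-1}\Big(\frac1R-\kappa_j\Big)^{-\frac12}\in(0,\infty].
\]
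Finally, let
\[
c(\alpha)=\int_0^\infty\varphi_\beta(\xi)^\alpha\xi^{\nu-1}d\xi\qquad(\alpha\sigma>\nu).
\]
This function extends meromorphically to $\mathbb C$, and we keep the notation $c(\alpha)$ for the extension. The first theorem gives the leading term for all exponents.

\begin{theorem}\label{t1}
Assume {\rm(H)}. Then, as $t\to0^+$:
\begin{itemize}
\item[\rm(i)] if $\alpha\sigma>\nu$, then $t^{-\nu/q}I(t)\to c(\alpha)G$;
\item[\rm(ii)] if $\alpha\sigma=\nu$, then $\big(t^{\nu/q}\log\frac1t\big)^{-1}I(t)\to c_0^\alpha G/q$;
\item[\rm(iii)] if $0<\alpha\sigma<\nu$, then $t^{-\alpha k}I(t)\to\int_Bv^\alpha dx$. This integral is positive, and it is finite when $G<\infty$.
\end{itemize}
\end{theorem}

The limit in (ii) does not depend on the data. The second theorem supplies the true order when $G=\infty$, and it allows arbitrary contact sets. Whenever $\partial\Omega$ is said to be of class $C^l$, we understand that $\Omega$ lies locally on one side of it.

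\begin{theorem}\label{t2}
Let $\alpha>0$, and let $E\subset\Omega$ be a bounded set of positive measure with $\overline E\cap\partial\Omega\ne\emptyset$. Suppose that $\partial\Omega$ is of class $C^1$ and $g>0$ near $\overline E\cap\partial\Omega$. If $\int_Ed^{-\alpha\sigma}dx<\infty$, then
\[
\lim_{t\to0^+}t^{-\alpha k}\int_Eu^\alpha dx=\int_Ev^\alpha dx\in(0,\infty).
\]
Otherwise
\[
\int_Eu^\alpha dx=(1+o(1))\int_E\varphi_{g(x)}\big(t^{-1/q}d(x)\big)^\alpha dx\quad\text{as }t\to0^+.
\]
\end{theorem}

One would like the curvature term $c(\alpha)Gt^{\nu/q}$ to survive for $\alpha\sigma<\nu$ as a term of lower order. The third theorem shows that local hypotheses cannot give such an expansion for any subcritical $\alpha$.

\begin{theorem}\label{t3}
Let $\Omega$ be a bounded $C^2$ domain, let $B$ be as in {\rm(H)} with $G<\infty$, and let $0<\alpha\sigma<\nu$. For every positive function $e(t)$ tending to $0$ as $t\to0^+$, there is a bounded continuous $g\ge0$, equal to $1$ near $y_0$, for which
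\[
\limsup_{t\to0^+}\frac1{e(t)}\Big(\int_Bv^\alpha dx-t^{-\alpha k}I(t)\Big)=\infty .
\]
\end{theorem}

The curvature term does survive when the data are positive on the whole boundary. In that case $v$ is the boundary blow-up solution of $\cA v=kv$.

\begin{theorem}\label{t4}
Assume {\rm(H)} with $G<\infty$. Let $\Omega$ be a bounded $C^2$ domain, $g>0$ on $\partial\Omega$, and $0<\alpha\sigma<\nu$. Then, as $t\to0^+$,
\[
I(t)-t^{\alpha k}\!\int_Bv^\alpha dx=(1+o(1))
\begin{cases}
c(\alpha)G\,t^{\nu/q}&\text{if }\alpha\sigma>\nu-\gamma,\\[3pt]
-\frac\alpha q\,a\,c_0^\alpha\beta^{-\gamma/\sigma}G\,t^{\nu/q}\log\frac1t&\text{if }\alpha\sigma=\nu-\gamma,\\[3pt]
-\alpha\,t^{\alpha k+\gamma/q}\int_Bv^{\alpha-1}v_1dx&\text{if }\alpha\sigma<\nu-\gamma.
\end{cases}
\]
All three coefficients are finite and negative. The function $v_1$ is given by Proposition~\ref{pv1} and is independent of $B$ and $\alpha$.
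\end{theorem}

\begin{theorem}\label{t5}
Let $\cA u=\Delta u^m$. There is a set $\Lambda\subset[0,\infty)$, depending only on $m$ and finite in every bounded interval, with the following property. Assume {\rm(H)} with $G<\infty$, let $\Omega$ be a bounded $C^\infty$ domain, and let $g$ be smooth and positive near $\partial\Omega$. If $\alpha>0$ and $\nu-\alpha\sigma\notin\Lambda$, then there are polynomials $\pi_\lambda$ such that
\[
I(t)=\sum_{\lambda\in\Lambda,\ \alpha\sigma+\lambda<\nu}t^{\frac{\alpha\sigma+\lambda}2}\pi_\lambda(\log t)+c(\alpha)G\,t^{\nu/2}+o(t^{\nu/2})\quad\text{as }t\to0^+ .
\]
For all but finitely many $\alpha>0$, this expansion holds and $c(\alpha)\ne0$.
\end{theorem}

Part (i) of Theorem~\ref{t1} is due to Sakaguchi \cite[Theorems 1 and 2]{S1} when $\partial\Omega$ is $C^2$ near $y_0$ and, for problem \eqref{ibvp}, $\inf_{\partial\Omega}g>0$. The condition $\alpha\sigma>\nu$ is his condition $\alpha>\frac{(N+1)(2-p)}{2p}$ or $\alpha>\frac{(N+1)(1-m)}4$, and he observed that the constant is infinite at the endpoint. The formula had been found by Magnanini and Sakaguchi for slow diffusion \cite{MS1} and for uniformly parabolic diffusion \cite{MS2}. Later work treats the game-theoretic $p$-Laplacian \cite{BeM}, the heat equation with nonconstant boundary values \cite{BMM}, and a pointwise mean curvature formula for uniformly parabolic equations \cite{S2}. No critical exponent occurs in those settings. We know of no earlier asymptotic formula for $\alpha\sigma\le\nu$.

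The first case of Theorem~\ref{t4} contains every subcritical $\alpha$ for the $p$-Laplace equation when $N\le3$. When $N\le5$, it contains the mass ($\alpha=1$) for all $p$ and $m$ for which the mass is subcritical. For the $p$-Laplace equation with $N\ge4$ and $\alpha\sigma<\nu-2$, we obtain two terms but do not reach the curvature term. The obstacle is that the linearized operator is singular at the critical points of $v$.

The proofs have three ingredients. First, a compactness argument and the time monotonicity of B\'enilan and Crandall \cite{BC} show that $u$ is close \emph{in ratio} to the one-dimensional solution. For compact $C^2$ boundaries and constant data, the convergence to $v$ and barriers giving such an estimate are in \cite{S1}. Secondly, we construct barriers that are accurate relative to the small quantity $t^kv-u$. Thirdly, we match inner and outer expansions to all orders. There we use polyhomogeneous functions in the sense of Melrose \cite{Gr,Maz}, and the known scheme of tangential regularity followed by iteration of an ordinary differential equation; see \cite{ACF,HJ}.

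Section~\ref{s2} collects the known facts that we use and proves \eqref{tail}. Sections~\ref{s3}, \ref{s4} and \ref{s5} carry out the three steps just described. The theorems are proved in Section~\ref{s6}.

\section{Preliminaries: comparison principles and one-dimensional profiles}\label{s2}

Bounded solutions are understood as in \cite[Section 2]{S1}. In particular, solutions of \eqref{ibvp} are continuous on $\overline\Omega\times(0,\infty)$, and initial values are taken in $L^1_{loc}$. We use the following standard facts; see \cite{DiB,DGV} and the references in \cite[Section 2]{S1}.
\begin{itemize}
\item Bounded nonnegative sub- and supersolutions that are ordered on the parabolic boundary are ordered. This includes unbounded domains and $\R^N$.
\item A locally bounded family of solutions is precompact for locally uniform convergence, and its limits are solutions. In the $p$-Laplace case the gradients also converge locally uniformly.
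\item Continuous data are attained continuously, at the initial time and on smooth lateral boundaries. Solutions of $\partial_tu=\Delta u^m$ are smooth where they are positive, up to $t=0$ where the initial datum is smooth and positive.
\end{itemize}
We also need three facts on the equation $\cA v=kv$. A nonnegative solution in a domain is positive or identically zero \cite{V}. In the $p$-Laplace case, the gradient of a positive solution vanishes only on a null set \cite{Lou}. In a bounded $C^2$ domain there is exactly one positive solution tending to $\infty$ at the boundary, and it is asymptotic to $c_0d^{-\sigma}$ there \cite{BM,Mat}. We denote this solution for the unit ball by $v_*$. It is radial and has its minimum at $0$.

Throughout the paper we write
\[
\e=t^{1/q},\qquad \xi=d(x)/\e,\qquad V=t^kv .
\]
Suppose that $g\le\beta'$ on $B_r(z)\setminus\Omega$, and define $t_0\ge0$ by $t_0^kr^{-\sigma}v_*(0)=\beta'$. Comparison gives
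\begin{equation}\label{univ}
u(x,t)\le(t+t_0)^kr^{-\sigma}v_*\big((x-z)/r\big)
\end{equation}
at the points $x\in B_r(z)$ where $u$ is defined. In particular,
\begin{equation}\label{basic}
u\le C\min\{1,\xi^{-\sigma}\}\ \text{ in }\Omega\times(0,\infty),\qquad \limsup_{(x,t)\to(y,0)}u\le g(y)\ \text{ for }y\in\partial\Omega .
\end{equation}

The function $u_\lambda(x,t)=\lambda^{-k}u(x,\lambda t)$ is the solution with datum $\lambda^{-k}g$, so it increases as $\lambda\downarrow0$. Hence $t^{-k}u$ is nonincreasing in $t$, as in \cite{BC}. By \eqref{basic}, the limit $v$ exists, $u_\lambda\to V$ locally uniformly in $\Omega\times(0,\infty)$, and
\begin{equation}\label{vbound}
\cA v=kv,\qquad u\le V\le C\xi^{-\sigma}.
\end{equation}
The same scaling shows that data $g,\tilde g$ with $C^{-1}g\le\tilde g\le Cg$ have the same $v$.

We turn to the profiles. In the $p$-Laplace case, $\varphi_\beta(\xi)=\sigma c_0\int_\xi^\infty(s^2+\ell)^{-k}ds$ for some $\ell>0$. In the other case $\varphi_\beta$ is positive and decreasing, $(\varphi_\beta^m)''+\frac12\xi\varphi_\beta'=0$, and $\xi^\sigma\varphi_\beta\to c_0$ as $\xi\to\infty$. See \cite{AP} and \cite[Sections 5 and 6]{S1}. In both cases $\xi^\sigma\varphi_\beta$ is nondecreasing on $(0,\infty)$, by the time monotonicity.

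\begin{lemma}\label{lprofile}
For $\beta>0$ and large $\xi$, $\xi^\sigma\varphi_\beta(\xi)$ is a convergent power series in $\xi^{-\gamma}$, and \eqref{tail} holds with $a>0$.
\end{lemma}

\begin{proof}
By scaling we may take $\beta=1$. In the $p$-Laplace case expand the integrand, noting that $2k=\sigma+1$.

In the other case we linearize in logarithmic variables, as is usual for self-similar profiles (see e.g.\ \cite{Hui}). Put $b=\sigma-2$ and regard $Y=(\xi^\sigma\varphi_1/c_0)^m$ as a function of $\log\xi$. Then
\[
Y''-(2b+1)Y'+(b+1)Y^{\frac1m-1}Y'+b(b+1)\big(Y-Y^{\frac1m}\big)=0 .
\]
Since $Y\to1$ and $|Y''|\le C(|Y'|+|Y-1|)$, also $Y'\to0$. The characteristic equation at $(Y,Y')=(1,0)$ is $s^2-bs-2(b+1)=0$, with roots $-\gamma$ and $b+\gamma$. The orbit is not constant, because $\varphi_1$ is bounded. It therefore runs along the stable curve, which is analytic, is tangent to $(1,-\gamma)$, and carries a flow analytically conjugate to $\zeta'=-\gamma\zeta$. Thus $Y$ is an analytic function of $\xi^{-\gamma}$ with nonzero linear term. That term is negative since $Y\le1$.
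\end{proof}

Consequently, for a large $\xi_0$ we have $(\xi^\sigma\varphi_\beta)^\alpha=\sum_jb_j(\alpha)\xi^{-j\gamma}$ on $\xi\ge\xi_0/2$, with entire functions $b_j$ and locally uniformly in $\alpha\in\mathbb C$. Hence
\begin{equation}\label{mellin}
\mathcal M(\alpha,s)=\int_0^{\xi_0}\varphi_\beta^\alpha\xi^{s-1}d\xi+\sum_{j\ge0}\frac{b_j(\alpha)\,\xi_0^{s-\alpha\sigma-j\gamma}}{\alpha\sigma+j\gamma-s}
\end{equation}
continues $\int_0^\infty\varphi_\beta^\alpha\xi^{s-1}d\xi$ meromorphically to $\alpha\in\mathbb C$, $\operatorname{Re}s>0$, and $c(\alpha)=\mathcal M(\alpha,\nu)$. In particular, for $\alpha>0$ with $\nu-\gamma<\alpha\sigma<\nu$,
\begin{equation}\label{cneg}
c(\alpha)=\int_0^\infty\big(\varphi_\beta^\alpha-c_0^\alpha\xi^{-\alpha\sigma}\big)\xi^{\nu-1}d\xi<0 .
\end{equation}

\section{Initial behavior near asymptotically flat boundaries}\label{s3}

We say that sets $\Omega_n$ converge to an open half-space $H$ if every compact subset of $H$ is eventually contained in $\Omega_n$, and every compact subset of $\R^N\setminus\overline H$ is eventually disjoint from $\Omega_n$. We call $\Omega$ \emph{flat along} a bounded set $E\subset\Omega$ if, whenever $x_n\in E$, $r_n\to0^+$ and $d(x_n)=O(r_n)$, a subsequence of $(\Omega-x_n)/r_n$ converges to a half-space. This holds if $\partial\Omega$ is $C^1$ near $\overline E\cap\partial\Omega$.

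\begin{proposition}\label{pflat}
Let $\Omega$ be flat along $E$, and let $g>0$ on the nonempty set $\overline E\cap\partial\Omega$. Then, for $x\in E$,
\[
\frac{u(x,t)}{\varphi_{g(x)}(\xi)}\to1\ \text{ as }d(x)+t\to0,\qquad d(x)^\sigma v(x)\to c_0\ \text{ as }d(x)\to0 .
\]
In particular $v>0$ in $\Omega$.
\end{proposition}

\begin{proof}
The second limit follows from the first by letting $t\to0$. To prove the first, take $x_n\in E$ and $t_n$ with $d(x_n)+t_n\to0$. Passing to a subsequence, we may assume that $x_n\to y\in\partial\Omega$ and $\xi_n\to\xi_\infty\in[0,\infty]$. Put $\beta=g(y)$.

\emph{Case 1: $\xi_\infty<\infty$.} We may assume that $\Omega_n=(\Omega-x_n)/\e_n$ converges to a half-space $H$. Then $0\in\overline H$ and $\operatorname{dist}(0,\partial H)=\xi_\infty$. A subsequence of $u_n(x,t)=u(x_n+\e_nx,t_nt)$ converges locally uniformly to a solution $u_\infty$, in $H\times(0,\infty)$ for \eqref{ibvp} and in $\R^N\times(0,\infty)$ for \eqref{cauchy}. By \eqref{basic}, $\limsup u_n\le\beta$ uniformly on bounded sets, and $u_\infty$ has initial value $0$ in $H$. Fix $\beta'\in(0,\beta)$.

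For \eqref{cauchy}, take a closed ball disjoint from $\overline H$. For large $n$, $u_n$ dominates the solution in that ball with initial value $\beta'$ and boundary value $0$. Since $\beta'$ is arbitrary, $u_\infty$ has initial value $\beta$ outside $\overline H$.

For \eqref{ibvp}, let $\underline u(|x|,t)$ be the solution in $\{1<|x|<2\}$ that equals $\beta'$ on the inner sphere and $0$ on the rest of the parabolic boundary. Let $z_n\in\Omega_n$ and $(z_n,s_n)\to(z,s)\in\partial H\times(0,\infty)$. Center the annulus at distance $1+\eta$ from $z$ on the exterior normal of $H$, where $0<\eta<1$. For large $n$ its closed inner ball misses $\overline{\Omega_n}$. Comparison in the intersection of $\Omega_n$ with the annulus gives $\liminf u_n(z_n,s_n)\ge\underline u(1+\eta,s)$. Letting $\eta\to0$ and $\beta'\to\beta$, we get $u_n(z_n,s_n)\to\beta$. In particular $u_\infty$ attains the boundary value $\beta$ continuously.

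By uniqueness, $u_\infty$ is the one-dimensional solution for both problems. Hence $u(x_n,t_n)=u_n(0,1)\to\varphi_\beta(\xi_\infty)>0$, whether or not $0\in\partial H$.

\emph{Case 2: $\xi_\infty=\infty$.} We must show that $\xi_n^\sigma u(x_n,t_n)\to c_0$. Fix $K>0$ and let $t_n'=(d(x_n)/K)^q$, which exceeds $t_n$ for large $n$. Time monotonicity and Case 1 give
\[
\liminf\xi_n^\sigma u(x_n,t_n)\ge\lim K^\sigma u(x_n,t_n')=K^\sigma\varphi_\beta(K),
\]
and the right-hand side tends to $c_0$ as $K\to\infty$.

For the upper bound, we may assume that $(\Omega-x_n)/d(x_n)$ converges to a half-space $H\ni0$ with $\operatorname{dist}(0,\partial H)=1$. For $0<s<1<L$, $H$ contains a closed ball of radius $L$ whose center is at distance $L-s$ from $0$. By \eqref{univ} with $t_0=0$,
\[
\limsup\xi_n^\sigma u(x_n,t_n)\le L^{-\sigma}v_*\big|_{|x|=1-s/L}.
\]
The right-hand side tends to $c_0s^{-\sigma}$ as $L\to\infty$. Now let $s\to1$.
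\end{proof}

\section{Super- and subsolutions for the second term}\label{s4}

In this section $\Omega$ is a bounded $C^2$ domain and $g>0$ on $\partial\Omega$, so Proposition~\ref{pflat} applies with $E=\Omega$. For positive $U$ put
\[
\cN[U]=t(\partial_tU-\cA U)/U .
\]
Near $\partial\Omega$, where $d\in C^2$, write $Jw=(w,d\nabla w,d^2\nabla^2w)$. For small $|Jw|$, the homogeneity of $\cA$ gives
\begin{equation}\label{struct}
\cN[c_0\xi^{-\sigma}e^w]=t\partial_tw+\mathcal F(\nabla d,d\nabla^2d,Jw),
\end{equation}
where $\mathcal F$ is smooth. Moreover $\mathcal F(\nabla d,0,0)=0$, since $c_0t^kx_N^{-\sigma}$ is a solution. Let $\cL w$ be the linear part of $\mathcal F(\nabla d,0,Jw)$ in $Jw$. Linearizing the one-dimensional equation at $c_0t^kx_N^{-\sigma}$, we find for $A\in C^2(\overline\Omega)$ that
\begin{equation}\label{indicial}
\cL(Ad^{-\mu})=(1-Q(\mu))Ad^{-\mu}+O(d^{1-\mu}),\qquad Q(\mu)=\mu+\frac{\mu(\mu-1)}\varkappa .
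\end{equation}
Here $\varkappa=2\sigma$ in the $p$-Laplace case and $\varkappa=2\sigma-2$ in the other case, so $\varkappa>2$. Note that $\cL1=1$, that $Q(-\frac12)<0$, and that $Q$ increases on $[0,\infty)$. The exponent $\gamma>1$ is the positive root of $Q(\gamma)=1+\gamma/q$.

\begin{lemma}\label{lw0}
The function $w_0=\log(d^\sigma v/c_0)$ satisfies $|Jw_0|\le Cd^{1/4}$ near $\partial\Omega$. In particular $\nabla v\ne0$ there. If $\partial\Omega$ is smooth, then $d^l\nabla^lw_0=O(d^{1/4})$ for every $l$.
\end{lemma}

\begin{proof}
In $\{d<d_1\}$ let $w=\eta+\eta_0(d/d_1)^{1/2}$, where $0<\eta\le\eta_0$. By \eqref{indicial},
\[
\pm\mathcal F(\nabla d,d\nabla^2d,\pm Jw)\ge w-C(d+w^2)\ge w\,(1-Cd_1/\eta_0-2C\eta_0).
\]
Choose $\eta_0$ and then $d_1$ so small that this is positive and $|w_0|\le\eta_0$ on $\{d=d_1\}$. Since $w_0\to0$ at $\partial\Omega$, comparison for $\cA v=kv$ gives $|w_0|\le w$. Letting $\eta\to0$, we get $w_0=O(d^{1/2})$.

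Fix $x$ with $r=d(x)$ small. On $|z|\le\frac12$, the solution $r^\sigma v(x+rz)$ differs from $c_0(1+z\cdot\nabla d(x))^{-\sigma}$ by $O(r^{1/2})$. By the interior H\"older estimate for the gradient and interpolation, its gradient is bounded away from zero on $|z|\le\frac13$. Schauder estimates then bound all its derivatives on $|z|\le\frac14$. Interpolating again, each derivative of the difference is $O(r^{1/4})$ at $z=0$. This gives the assertions.
\end{proof}

\begin{proposition}\label{pdef}
We have $0\le1-u/V\le C\xi^{-\gamma}$ in $\Omega\times(0,\infty)$. Moreover,
\[
\xi^\gamma(1-u/V)-a\,g(x)^{-\gamma/\sigma}\to0\quad\text{as }d+\xi^{-1}\to0 .
\]
\end{proposition}

\begin{proof}
Since $\cN[V]=0$, \eqref{struct} and Lemma~\ref{lw0} give, near $\partial\Omega$ and for small $|JZ|$,
\begin{equation}\label{lin}
\cN[Ve^{-Z}]=-(t\partial_t+\cL)Z+O\big((d^{1/4}+|JZ|)\,|JZ|\big).
\end{equation}
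Fix $\eta\in(0,1)$ and $A\in C^2(\overline\Omega)$ with $|A-ag^{-\gamma/\sigma}|\le\eta$ near $\partial\Omega$. Let $\chi(d)$ be a smooth cutoff function, equal to $1$ for $d\le d_1/2$ and supported in $\{d<d_1\}$. On $D=\{\xi\ge K,\ 0<t<\tau\}$ define
\[
Z_\pm=\chi(d)\,\xi^{-\gamma}\big\{A\pm(3\eta+d^{1/8}-\xi^{-1/8})\big\}\pm\zeta,\qquad\zeta=M\e^\gamma .
\]
We choose $d_1$, $K$, $M$ and $\tau$, in this order, so that $\mp\cN[Ve^{-Z_\pm}]\ge0$ in $D$.

By \eqref{indicial}, $t\partial_t+\cL$ multiplies $\e^\lambda d^{-\mu}$ by $1+\lambda/q-Q(\mu)+O(d)$. The number $1+\lambda/q-Q(\mu)$ is zero for $\xi^{-\gamma}$, positive for $\xi^{-\gamma}d^{1/8}$, and negative for $\xi^{-\gamma-1/8}$. So, where $d\le d_1/2$, \eqref{lin} yields
\[
\mp\cN[Ve^{-Z_\pm}]\ge\xi^{-\gamma}\big\{c_1(d^{1/8}+\xi^{-1/8})-C(d^{1/4}+\xi^{-\gamma})\big\}+\zeta\big\{1-C(d^{1/4}+\zeta)\big\},
\]
with $c_1>0$ and $C$ independent of $d_1,K,M$. For small $d_1$ and large $K$, the first brace is positive and $Cd_1^{1/4}\le\frac14$. Where $d_1/2\le d\le d_1$, we obtain in the same way
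\[
\mp\cN[Ve^{-Z_\pm}]\ge\zeta\big\{1-C(d^{1/4}+\zeta)\big\}-C'\e^\gamma,
\]
with $C'$ independent of $M$. We take $M=2C'$, and then $\tau$ so small that $C\zeta\le\frac14$. Outside the support of $\chi$, homogeneity gives, in the weak sense,
\[
\cN[Ve^{\mp\zeta}]=\mp\gamma\zeta/q+k(1-e^{\pm\zeta/k}),
\]
which has the required sign. Thus $Ve^{-Z_+}$ is a subsolution and $Ve^{-Z_-}$ is a supersolution in $D$. Both are bounded and tend to $0$ as $t\to0$ at each $x\in\Omega$.

On $\{\xi=K\}$, Proposition~\ref{pflat} and \eqref{tail} give, uniformly as $t\to0$,
\[
K^\gamma\log\frac Vu=ag^{-\gamma/\sigma}+O(K^{-\gamma})+o(1),\qquad K^\gamma Z_\pm=A\pm(3\eta-K^{-1/8})+o(1).
\]
Hence $Ve^{-Z_+}<u<Ve^{-Z_-}$ there, if $K$ was taken large and $\tau$ small. It follows that $\max\{u,Ve^{-Z_+}\}$, extended by $u$ outside $D$, is a bounded subsolution in $\Omega\times(0,\tau)$ with the same initial and boundary values as $u$. So it equals $u$. The same reasoning applies to the supersolution $\min\{u,Ve^{-Z_-}\}$. Therefore $Z_-\le\log(V/u)\le Z_+$, and
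\[
\big|\xi^\gamma\log(V/u)-\chi A\big|\le3\eta+d^{1/8}+\xi^{-1/8}+Md^\gamma\quad\text{in }D .
\]
As $\eta$ is arbitrary and $\xi$ is bounded outside $D$, both assertions follow.
\end{proof}

\begin{proposition}\label{pv1}
As $t\to0^+$, $t^{-\gamma/q}(v-t^{-k}u)$ converges weakly$^*$ in $L^\infty_{loc}(\Omega)$ to a function $v_1$. This function satisfies $0\le v_1\le Cvd^{-\gamma}$ and is positive near $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $h_\lambda=\lambda^{-\gamma/q}(V-u_\lambda)$. By Proposition~\ref{pdef}, $0\le h_\lambda\le CV\xi^{-\gamma}$. Let $h$ be a weak$^*$ limit along a sequence $\lambda\to0$. It obeys the same bound, and
\[
h/(V\xi^{-\gamma})-ag^{-\gamma/\sigma}\to0\quad\text{as }d\to0,\ \text{ uniformly in }t .
\]
Let $\tilde h$ be a second such limit and let $\eta>0$. The positive part of $f=h-(1+\eta)\tilde h$ is then supported in a fixed compact subset of $\Omega$, and it tends to $0$ uniformly as $t\to0$. We claim that $f\le0$.

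If $\cA u=\Delta u^m$, then $\partial_tf=\Delta(mV^{m-1}f)$ in the sense of distributions. Hence $f$ is smooth, and $z=f/V$ solves
\[
t\partial_tz+z=mv^{m-1}(\Delta z+2m\nabla\log v\cdot\nabla z).
\]
The claim follows from the maximum principle.

In the $p$-Laplace case, let $\mathbf a(\zeta)=|\zeta|^{p-2}\zeta$. Then $\partial_th_\lambda=\operatorname{div}(\mathbf A_\lambda\nabla h_\lambda)$, where
\[
\mathbf A_\lambda=\int_0^1D\mathbf a\big(s\nabla V+(1-s)\nabla u_\lambda\big)ds .
\]
This symmetric matrix is defined almost everywhere, since $\nabla v\neq0$ almost everywhere. Its eigenvalues are comparable to $(|\nabla V|+|\nabla u_\lambda|)^{p-2}$. Locally we thus have $C^{-1}\le\mathbf A_\lambda\le C|\nabla v|^{p-2}$, and $\mathbf A_\lambda\to\mathbf A=D\mathbf a(\nabla V)$ locally uniformly where $\nabla v\ne0$.

Test the equation with $\chi^2h_\lambda$, where $\chi\in C_0^\infty(\Omega)$ and $\nabla\chi$ is supported so close to $\partial\Omega$ that $\nabla v\ne0$ there. This bounds $\mathbf A_\lambda^{1/2}\nabla h_\lambda$, and hence $\nabla h_\lambda$, in $L^2_{loc}(\Omega\times(0,\infty))$. The weak limit of the former is $\mathbf A^{1/2}\nabla h$, as one sees on $\{\nabla v\ne0\}$.

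Let $\phi\in H^1(\Omega\times(0,\infty))$ have compact support and satisfy $|\nabla v|^{(p-2)/2}\nabla\phi\in L^2$. It is admissible in the equation for $h_\lambda$, whose flux is locally bounded. By dominated convergence, $\mathbf A_\lambda^{1/2}\nabla\phi\to\mathbf A^{1/2}\nabla\phi$ in $L^2$. Therefore
\[
\iint(-h\,\partial_t\phi+\mathbf A\nabla h\cdot\nabla\phi)\,dx\,dt=0,
\]
and the same holds for $\tilde h$ and $f$. The weight $|\nabla v|^{p-2}$ does not depend on $t$, so Steklov averaging allows us to test with $f_+$. Thus $\int f_+^2dx$ is nonincreasing in $t$, and the claim follows.

Letting $\eta\to0$ and exchanging $h$ and $\tilde h$, we see that the limit is unique. Since $h_{\lambda s}(x,t)=s^{-k-\gamma/q}h_\lambda(x,st)$, it has the form $h=t^{k+\gamma/q}v_1(x)$. Finally, let $\phi(x)\ge0$ be bounded with compact support in $\Omega$. The functions $t\mapsto t^{-k}\int h_\lambda\phi\,dx$ are nondecreasing and converge weakly to the continuous function $t^{\gamma/q}\int v_1\phi\,dx$. So they converge at $t=1$, which is the assertion.
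\end{proof}

\section{Approximate solutions of every order: the porous medium type case}\label{s5}

Here we work under the hypotheses of Theorem~\ref{t5}, so that $\e=\sqrt t$. We modify $d$ away from $\partial\Omega$ to make it smooth and positive in $\Omega$. Near $\partial\Omega$ we use the coordinates $(y,d)$, where $y$ is the nearest boundary point, and we write $\phi=\varphi_{g(y)}(\xi)$.

For $\lambda\ge0$, the outer and inner linearized operators are
\begin{align*}
\cL^\sO_\lambda&=1+\frac\lambda2-mv^{m-1}(\Delta+2m\nabla\log v\cdot\nabla),\\
\cL^\sF_\lambda&=\frac\lambda2-\frac{\xi\phi'}{\sigma\phi}-\frac\xi2\partial_\xi-m\phi^{m-1}\Big(\partial_\xi^2+2m\frac{\phi'}\phi\partial_\xi\Big).
\end{align*}
To leading order they multiply $d^s$ (as $d\to0$) and $\xi^{-s}$ (as $\xi\to\infty$) by
\[
P^\sO_\lambda(s)=1+\frac\lambda2-Q(-s)\quad\text{and}\quad P^\sF_\lambda(s)=1+\frac{\lambda+s}2-Q(s),
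\]
respectively. These concave quadratics are positive on $(-1,1]$, and also at $-1$ if $\lambda>0$. Denote their positive roots by $s^\sO(\lambda)$ and $s^\sF(\lambda)$. Both exceed $1$, and $s^\sF(0)=\gamma$.

Let $\Lambda$ be the smallest set that contains $0$ and $1$ and is closed under addition and under the maps $\lambda\mapsto\lambda+s^\sO(\lambda)$ and $\lambda\mapsto\lambda+s^\sF(\lambda)$. Each new element exceeds those from which it is formed by at least $1$. Hence $\Lambda$ is finite in bounded intervals and misses $(0,1)$. Put $S_\lambda=(\Lambda-\lambda)\cap[0,\infty)$.

For functions of $y\in\partial\Omega$ and a small variable $r>0$, the symbol $O_*(r^M)$ denotes a function that is $O(r^M)$ together with all its derivatives with respect to $r\partial_r$ and $\partial_y$. An \emph{$S$-sum} is a finite sum of terms $h(y)r^s(\log r)^j$ with $h$ smooth, $s\in S$ and $j\in\{0,1,\dots\}$. A function has an \emph{$S$-expansion} if, for every $M$, it is an $S$-sum plus $O_*(r^M)$.

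\begin{lemma}\label{lmodel}
Let $0<\lambda\in\Lambda$.
\begin{itemize}
\item[\rm(a)] The function $w_0$ has a $(\Lambda\setminus\{0\})$-expansion in $r=d$.
\item[\rm(b)] If $f\in C^\infty(\Omega)$ has an $S_\lambda$-expansion in $r=d$, then $\cL^\sO_\lambda z=f$ has a solution with the same properties.
\item[\rm(c)] If $f\in C^\infty(\partial\Omega\times[0,\infty))$ has an $(S_\lambda\setminus\{0\})$-expansion in $r=1/\xi$, then $\cL^\sF_\lambda z=f$ has a solution with the same properties that vanishes at $\xi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Variation of constants gives the following fact.
\begin{itemize}
\item[$(*)$] Let $P$ be a quadratic with roots $s_-<0<s_+$, and let $z=O_*(r^s)$ with $s>s_-$. Suppose that $P(r\partial_r)z$ is an $S$-sum plus $O_*(r^M)$, where $S\subset[0,\infty)$ and $M>0$. Then $z$ is an $(S\cup\{s_+\})$-sum plus $O_*(r^{M'})$ for every $M'<M$.
\end{itemize}

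(a) We first show that $w_0=O_*(d^s)$ with $s=\frac14$. Assume that the tangential derivatives of $w_0$ of order at most $n$ are $O(d^s)$, together with all their derivatives with respect to $d\partial_d$ and $d\partial_y$. For $n=0$ this is Lemma~\ref{lw0}. Let $z=T_1\cdots T_{n+1}w_0$, where the $T_i$ are smooth vector fields on $\partial\Omega$. Then $z=O(d^{s-1})$.

Apply $T_1\cdots T_{n+1}$ to the equation $\mathcal F(\nabla d,d\nabla^2d,Jw_0)=0$, whose linearization is $\cL^\sO_0$. The $T_i$ commute with $d\partial_d$, and their commutators with $d\partial_y$ are combinations of the fields $d\partial_y$. Every term other than $\cL^\sO_0z$ is thus a bounded multiple of $d$ or of a derivative already estimated. Hence $\cL^\sO_0z=O(d^s)$.

Choose $s'<s-1$ with $P^\sO_0(s')>0$. Near $\partial\Omega$, the function $Cd^s+\eta d^{s'}$ is a barrier for $\pm z$, with $C$ independent of $\eta>0$. So $z=O(d^s)$, and Schauder estimates on balls of radius $d/2$ complete the induction.

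In the coordinates $(y,d)$ the equation for $w_0$ reads
\[
P^\sO_0(d\partial_d)w_0=d\,\mathcal G_1+\mathcal G_2 .
\]
Here $\mathcal G_1$ is a smooth function of $y$, $d$, $w_0$ and the derivatives of $w_0$ with respect to $d\partial_d,\partial_y$ up to order two. The term $\mathcal G_2$ is a smooth function of $(w_0,d\partial_dw_0,(d\partial_d)^2w_0)$ that vanishes to second order at $0$. If $w_0$ is a $(\Lambda\setminus\{0\})$-sum plus $O_*(d^M)$ with $M\ge\frac14$, the right-hand side is therefore such a sum plus $O_*(d^{M+1/4})$. Since $s^\sO(0)\in\Lambda$, iteration of $(*)$ proves (a).

(b) Choose $s\in(-\frac14,0)$ with $P^\sO_\lambda(s-1)>0$. For large $C'$ and $C$, the function $C(d^s+C')$ is a barrier in $\Omega$. Solving Dirichlet problems on an exhaustion of $\Omega$ gives a solution $z=O(d^s)$. Schauder estimates and the induction of (a), with this $s$ and with $\cL^\sO_\lambda$, give $z=O_*(d^s)$.

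By (a), $\cL^\sO_\lambda-P^\sO_\lambda(d\partial_d)$ is a differential operator in $d\partial_d,\partial_y$ whose coefficients have $(\Lambda\setminus\{0\})$-expansions. Since $S_\lambda+\Lambda\subset S_\lambda$ and $s^\sO(\lambda)\in S_\lambda$, iteration of $(*)$ proves (b).

(c) In the variable $g(y)^{1/\sigma}\xi$ the operator does not depend on $y$. We have $\cL^\sF_\lambda1\ge\lambda/2$, and $\xi^{1/2}$ is a supersolution for large $\xi$. So there is a unique bounded solution vanishing at $\xi=0$, and $\sup|z|\le\frac2\lambda\sup|f|$. The same bound applies to all $y$-derivatives, and the equation then gives $z=O_*(1)$. By Lemma~\ref{lprofile}, the coefficients of $\cL^\sF_\lambda-P^\sF_\lambda(r\partial_r)$, as an operator in $r\partial_r$, are power series in $r^\gamma$ without constant term. Iteration of $(*)$ proves (c).
\end{proof}

Consider first problem \eqref{ibvp}. Put $\rho=d+\e$ and $\theta=\e/\rho=(1+\xi)^{-1}$. For small $\e_0$, let $X$ be the manifold with corners obtained from $\overline\Omega\times[0,\e_0]$ by using $(y,\rho,\theta)$ as coordinates near $\partial\Omega\times\{0\}$. The set $\{\e=0\}$ becomes the union of two faces, $\sF=\{\rho=0\}$ and $\sO=\{\theta=0\}$. The vector fields $\e\partial_\e$ and $\rho\partial_{x_i}$ are smooth on $X$ and tangent to both faces.

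We use functions that are polyhomogeneous at $\sF$ and $\sO$ and smooth elsewhere on $X$; see \cite{Gr,Maz}. Such a function has at each face an expansion in powers and logarithms of the defining function. The coefficients have expansions at the other face, the remainder estimates are uniform up to the corner, and the expansions may be differentiated along tangent vector fields.

Let $\cP^{\lambda,\mu}$ be the space of those functions whose exponents lie in $\Lambda\cap[\lambda,\infty)$ at $\sF$ and in $\Lambda\cap[\mu,\infty)$ at $\sO$. Let $\cP\subset\cP^{0,0}$ consist of those with no logarithm at the exponent $0$ of either face. Its elements are continuous on $X$. Since $\Lambda$ contains $1$ and is closed under addition, $\cP$ is an algebra stable under composition with smooth functions and under the vector fields above.

\begin{proposition}\label{papprox}
For every large $M$ there is $U=\theta^\sigma e^w$, with $w\in\cP$ and $U=\phi$ on $\sF$, such that $|\log(u/U)|\le\e^M$ in $\Omega$ for small $t$. This holds for both problems \eqref{ibvp} and \eqref{cauchy}.
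\end{proposition}

\begin{proof}
Steps 1--3 treat \eqref{ibvp}, and Step 4 gives the changes for \eqref{cauchy}.

\emph{Step 1: the first approximation.} If $U=\theta^\sigma e^w$ with $w\in\cP$, then
\[
\cN[U]=\tfrac12\e\partial_\e\log U-me^{(m-1)w}\rho^2\big(\Delta\log U+m|\nabla\log U|^2\big)\in\cP .
\]
Let $\chi$ be a smooth function equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$, with $\delta$ small. We start from
\begin{equation}\label{first}
U=c_0\xi^{-\sigma}\Big(\frac\phi{c_0\xi^{-\sigma}}\Big)^{\chi(d)}e^{\chi(\theta)w_0}.
\end{equation}
By Lemmas~\ref{lprofile} and \ref{lmodel}(a), this function has the required form, and
\begin{equation}\label{faces}
U=\phi\ \text{ on }\sF,\qquad U/V=1\ \text{ on }\sO,\qquad U=g\ \text{ on }\partial\Omega .
\end{equation}
Therefore $\cN[U]$ vanishes on both faces, that is, $\cN[U]\in\cP^{1,1}$. All corrections below preserve \eqref{faces}.

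\emph{Step 2: improving the error.} Suppose that $\cN[U]\in\cP^{\lambda,\lambda}$ with $0<\lambda\in\Lambda$. Let $\lambda'$ be the next element of $\Lambda$, so that $\lambda'\le2\lambda$. For $z\in\cP^{\lambda,\lambda}$ we have, modulo $\cP^{2\lambda,2\lambda}$,
\[
\cN[Ue^z]-\cN[U]\equiv t\partial_tz+(1-m)\frac{t\Delta U^m}Uz-mtU^{m-1}(\Delta z+2m\nabla\log U\cdot\nabla z).
\]
The right-hand side is an operator in $\e\partial_\e$ and $\rho\partial_{x_i}$ with coefficients in $\cP$. By \eqref{faces}, to leading order at $\sO$ it sends $\e^\lambda z(x)$ to $\e^\lambda\cL^\sO_\lambda z$. To leading order at $\sF$ it sends $\e^\lambda z(y,\xi)$ to $\e^\lambda\cL^\sF_\lambda z$.

The terms of $\cN[U]$ with exponent $\lambda$ at $\sO$ form a finite sum $\e^\lambda\sum_jf_j(x)(\log\e)^j$, where each $f_j$ has an $S_\lambda$-expansion. By Lemma~\ref{lmodel}(b) we can solve
\[
\cL^\sO_\lambda z_j=-f_j-\tfrac{j+1}2z_{j+1}
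\]
downward in $j$. Then $z=\chi(\theta)\e^\lambda\sum_jz_j(\log\e)^j$ belongs to $\cP^{\lambda,\lambda}$ and vanishes on $\partial\Omega$. After replacing $U$ by $Ue^z$, we have $\cN[U]\in\cP^{\lambda,\lambda'}$.

The terms with exponent $\lambda$ at $\sF$ now form a finite sum $\e^\lambda\sum_jf_j(y,\xi)(\log\e)^j$, where each $f_j$ has an $(S_\lambda\setminus\{0\})$-expansion. We solve the same triangular system for $\cL^\sF_\lambda$ by Lemma~\ref{lmodel}(c). Then $z=\chi(\rho)\e^\lambda\sum_jz_j(\log\e)^j$ belongs to $\cP^{\lambda,\lambda'}$ and vanishes on $\partial\Omega$, and $\cN[Ue^z]\in\cP^{\lambda',\lambda'}$. Since $\rho\theta=\e$, finitely many repetitions give $\cN[U]=O(\e^{M+1})$.

\emph{Step 3: comparison.} The function $t\Delta U^m/U$ is continuous on $X$, and its values on $\{\e=0\}$ are not changed by the corrections. For small $t$ it is thus bounded by a constant $C_0$ independent of $M$. For $\zeta=\pm\e^M$,
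\[
\cN[Ue^\zeta]=\cN[U]+\frac M2\zeta+\big(1-e^{(m-1)\zeta}\big)\frac{t\Delta U^m}U .
\]
If $M>2C_0$, this has the sign of $\zeta$ for small $t$. As $U$ is bounded and has the same initial and boundary values as $u$, comparison gives $Ue^{-\e^M}\le u\le Ue^{\e^M}$.

\emph{Step 4: the Cauchy problem.} Let $d$ be the signed distance, and work in $\Omega'=\{d>-d_0\}$ with $d_0$ small. Form $X$ using polar coordinates in the $(d,\e)$ half-plane, with radius $\rho$. Extend $\theta$ to a smooth positive function of $\xi\in\R$ that is at least $1$ for $\xi\le0$ and constant for $\xi\le-1$. There is now a third face $\sO'$, where $\xi=-\infty$.

Let $\bar u$ solve the equation in $\R^N$ with initial value $g$. It is smooth and positive up to $t=0$ on $\{|d|\le d_0\}$. Near $\partial\Omega'$ the function $u$ is also smooth up to $t=0$, and it has the same Taylor series in $t$ as $\bar u$.

Multiply \eqref{first} by $(\bar u/g(y))^{\chi(\xi+1)}$. Near $\sO'$ we then have $U=\bar u\phi/g(y)$. The equation $(\phi^m)''=-\frac\xi{2m}\phi^{1-m}(\phi^m)'$ shows that $\phi-g(y)$ and all its derivatives decrease rapidly as $\xi\to-\infty$. Hence $\log(U/\bar u)$ and $\cN[U]$ vanish to infinite order at $\sO'$. Step 2 preserves this property, provided that Lemma~\ref{lmodel}(c) holds on $\R$, with $f$ and $z$ rapidly decreasing at $-\infty$ and no condition at $\xi=0$.

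To prove this version, let $Z=1+\xi\phi'/(\sigma\phi)$. This function is bounded and nonnegative. It is the derivative of $\log\varphi_\beta$ with respect to $\log\beta$, so $\cL^\sF_0Z=0$. As $\lambda\ge1$,
\[
\cL^\sF_\lambda(1+2Z)=1+\lambda/2+(\lambda-1)Z\ge1 .
\]
Also $|\xi|^{1/2}$ is a supersolution for large $|\xi|$. So there is a unique bounded solution, and $\sup|z|\le C\sup|f|$. The argument at $+\infty$ is unchanged. As $\xi\to-\infty$ we have $\cL^\sF_\lambda|\xi|^{-n}=\big(\frac{\lambda+n}2+o(1)\big)|\xi|^{-n}$ for each $n$. By comparison, $z$ and its $y$-derivatives decrease rapidly, and by the equation so do their $\xi$-derivatives.

Finally, $\log(u/U)=O(\e^{M+1})$ on $\partial\Omega'$, and $U$ has the same initial value as $u$. So Step 3 applies in $\Omega'$, and we restrict $U$ to $\Omega$.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t5}}\label{s6}

For $C^2$ boundaries, the volume formula in the next lemma follows from \cite[Lemma 2.1]{MS1}.

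\begin{lemma}\label{lgeom}
Assume {\rm(H)} with $G<\infty$. Then $\Omega$ is flat along $B$, and
\begin{equation}\label{vol}
|B\cap\{d<s\}|=(1+o(1))\,\frac G\nu\,s^\nu\quad\text{as }s\to0^+ .
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates of \eqref{twice}, $B=\{2Rx_N>|x|^2\}$. Since all $\kappa_j<1/R$, we have $C^{-1}|x|^2\le\psi(x)\le C|x|$ in $B$. Because $\nabla\psi\to e_N$ at $0$, \eqref{twice} gives $d=(1+o(1))\psi$ in $B$ as $x\to0$.

Let $x_n\in B$ and $d(x_n)=O(r_n)$ with $r_n\to0$. Uniformly for bounded $z$,
\[
|x_n+r_nz|^2=O(r_n),\qquad \psi(x_n+r_nz)/r_n=\psi(x_n)/r_n+z_N+o(1).
\]
Together with \eqref{twice}, this proves flatness.

Under the substitution $x=(\sqrt s\,z',sz_N)$, the sets $B\cap\{d<s\}$ stay bounded. Their characteristic functions converge almost everywhere to that of
\[
\Big\{\frac{|z'|^2}{2R}<z_N<1+\frac12\sum_{j<N}\kappa_jz_j^2\Big\},
\]
and this set has volume $G/\nu$.
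\end{proof}

By \eqref{vol}, $d^{-\mu}$ is integrable over $B$ exactly when $\mu<\nu$.

\begin{lemma}\label{lint}
Assume \eqref{vol}, and let $|\Phi(x,\e)|\le C\min\{\xi^{-\mu_0},\xi^{-\mu_1}\}$ on $B$, where $0\le\mu_0<\nu\le\mu_1$.
\begin{itemize}
\item[\rm(a)] Let $\mu_1>\nu$ and $\Psi\in C^0(0,\infty)$. Suppose that $\Phi-\Psi(\xi)\to0$ as $\e\to0$, uniformly for $\xi$ in compact subsets of $(0,\infty)$. Then $\e^{-\nu}\int_B\Phi\,dx\to G\int_0^\infty\Psi\xi^{\nu-1}d\xi$.
\item[\rm(b)] Let $\mu_1=\nu$, and suppose that $\xi^\nu\Phi\to L$ as $d+\xi^{-1}\to0$. Then $\int_B\Phi\,dx=(LG+o(1))\,\e^\nu\log\frac1\e$.
\end{itemize}
\end{lemma}

\begin{proof}
The image of the measure $\e^{-\nu}dx$ on $B$ under $x\mapsto\xi$ converges vaguely to $G\xi^{\nu-1}d\xi$, and it gives mass at most $Cs^\nu$ to $(0,s)$. Summing over dyadic intervals, we see that $\{\xi<1/K\}\cup\{\xi>K\}$ contributes $O(K^{\mu_0-\nu}+K^{\nu-\mu_1})$ to $\e^{-\nu}\int_B\Phi\,dx$ in case (a). This proves (a).

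In case (b), the sets $\{\xi\le K\}$ and $\{d\ge1/K\}$ contribute $O(\e^\nu)$ for fixed $K$. By \eqref{vol} and integration by parts, the integral of $d^{-\nu}$ over the rest of $B$ is $(G+o(1))\log\frac1\e$. Let $\e\to0$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $G<\infty$. In $B$, $d(x)\to0$ implies $g(x)\to\beta$. By \eqref{basic}, Lemma~\ref{lgeom} and Proposition~\ref{pflat}, we may apply Lemma~\ref{lint} to $\Phi=u^\alpha$ with $\mu_0=0$ and $\mu_1=\alpha\sigma$. Taking $\Psi=\varphi_\beta^\alpha$ gives (i), and taking $L=c_0^\alpha$ gives (ii). Part (iii) follows from monotone convergence and $0<v\le Cd^{-\sigma}$.

If $G=\infty$, apply these results to the balls of radius $R'<R$ that are internally tangent to $B$ at $y_0$, and let $R'\to R$. This gives the limit $\infty$ in (i) and (ii) and the positivity of $v$. Part (iii) again follows from monotone convergence.
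\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The first case follows from monotone convergence and $0<v\le Cd^{-\sigma}$. In the second case, Fatou's lemma gives $t^{-\alpha k}\int_E\varphi_{g(x)}(\xi)^\alpha dx\to\infty$. For fixed $\delta>0$, the set $E\cap\{d\ge\delta\}$ contributes only $O(t^{\alpha k})$ to each of the two integrals. On $E\cap\{d<\delta\}$ the ratio of the integrands is arbitrarily close to $1$ for small $\delta$ and $t$, by Proposition~\ref{pflat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Take radii $r_1<r_2<\cdots<1$, so small that the sets $\Sigma_n=\partial\Omega\cap B_{r_n}(y_0)$ are connected and $\Sigma_{n+1}\setminus\overline{B_{r_n}(y_0)}\ne\emptyset$. Let $g_1\ge0$ be continuous, equal to $1$ near $y_0$, and positive exactly in $B_{r_1}(y_0)$. For numbers $1\ge\eta_n\downarrow0$ to be chosen, put
\[
g_{n+1}=\max\big\{g_n,\ \eta_n(r_{n+1}-|x-y_0|)_+\big\},\qquad g=\lim_{n\to\infty}g_n .
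\]
Then $g_n\le g\le g_n+\eta_n$, so $g$ is continuous, and $g=1$ near $y_0$. Let $v^{(n)}$ be the function $v$ for the datum $g_n$. It does not depend on the choice of the $\eta_j$, by the remark after \eqref{vbound}. Moreover $v^{(n)}\le v^{(n+1)}\le v$.

We claim that
\[
\delta_n=\int_B\big((v^{(n+1)})^\alpha-(v^{(n)})^\alpha\big)dx>0 .
\]
By Proposition~\ref{pflat}, $d^\sigma v^{(n+1)}\to c_0$ locally uniformly at $\Sigma_{n+1}$. Rescaling as in Lemma~\ref{lw0} shows that $\nabla v^{(n+1)}\ne0$ in a connected one-sided neighborhood $D$ of $\Sigma_{n+1}$. So $v^{(n+1)}-v^{(n)}$, or the difference of the $m$-th powers when $\cA u=\Delta u^m$, is a nonnegative solution of a locally uniformly elliptic linear equation in $D$. It is not identically zero, since by \eqref{univ} $v^{(n)}$ is bounded near each point of $\Sigma_{n+1}\setminus\overline{B_{r_n}(y_0)}$. By the strong maximum principle it is positive in $D$. As $D$ meets $B$, the claim follows.

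Choose $t_n<1/n$ with $e(t_n)\le\delta_n/n$. As $\eta\downarrow0$, the solutions with data $g_n+\eta$ decrease to the solution with datum $g_n$, which is at most $t^kv^{(n)}$. We can therefore choose the $\eta_n$ successively so small that
\[
t_n^{-\alpha k}I(t_n)\le\int_B(v^{(n)})^\alpha dx+\frac{\delta_n}2\le\int_Bv^\alpha dx-\frac n2\,e(t_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $\Phi=V^\alpha-u^\alpha$. By \eqref{vbound} and Proposition~\ref{pdef},
\[
0\le\Phi\le C\min\{\xi^{-\alpha\sigma},\xi^{-\alpha\sigma-\gamma}\}.
\]
If $\alpha\sigma+\gamma>\nu$, Proposition~\ref{pflat} lets us apply Lemma~\ref{lint}(a) with $\Psi=c_0^\alpha\xi^{-\alpha\sigma}-\varphi_\beta^\alpha$, and \eqref{cneg} identifies the constant. If $\alpha\sigma+\gamma=\nu$, Proposition~\ref{pdef} lets us apply Lemma~\ref{lint}(b) with $L=\alpha ac_0^\alpha\beta^{-\gamma/\sigma}$.

If $\alpha\sigma+\gamma<\nu$, then $t^{-\alpha k-\gamma/q}\Phi\le Cd^{-\alpha\sigma-\gamma}\in L^1(B)$. On each set $B\cap\{d\ge\delta\}$ we have, uniformly,
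\[
t^{-\alpha k-\gamma/q}\Phi=\alpha v^{\alpha-1}t^{-\gamma/q}(v-t^{-k}u)+o(1).
\]
Proposition~\ref{pv1} now gives the limit and its sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
By Theorem~\ref{t1} we may assume that $\alpha\sigma<\nu$. Take $U$ from Proposition~\ref{papprox} with $M>\nu$, so that $I(t)=\int_BU^\alpha dx+o(\e^\nu)$. The exponents of $U^\alpha\in\theta^{\alpha\sigma}\cP$ at $\sO$ lie in $\alpha\sigma+\Lambda$, which does not contain $\nu$.

Let $T$ be a polynomial whose roots are the elements of $\alpha\sigma+\Lambda$ below $\nu$, with multiplicities exceeding the corresponding powers of the logarithm. Then $T(\e\partial_\e)$ annihilates these terms of the expansion at $\sO$. Hence $\Phi=T(\e\partial_\e)U^\alpha\in\theta^{\alpha\sigma}\cP$ satisfies $|\Phi|\le C\theta^{\mu_1}$ for some $\mu_1>\nu$. Its restriction to $\sF$ is $T(-\xi\partial_\xi)\phi^\alpha$. Lemma~\ref{lint}(a) gives
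\[
\lim_{\e\to0}\e^{-\nu}\,T(\e\partial_\e)\int_BU^\alpha dx=G\int_0^\infty\big(T(-\xi\partial_\xi)\varphi_\beta^\alpha\big)\xi^{\nu-1}d\xi=G\,T(\nu)\,c(\alpha).
\]
To see the last equality, replace $\nu$ by $s$ in the integral. It is analytic for $0<\operatorname{Re}s<\mu_1$, and for $0<s<\alpha\sigma$ it equals $T(s)\mathcal M(\alpha,s)$, by integration by parts.

Thus $T(\e\partial_\e)\big(\int_BU^\alpha dx-c(\alpha)G\e^\nu\big)=o(\e^\nu)$. For each root $s<\nu$, the right inverse $f\mapsto\e^s\int_0^\e r^{-s-1}f(r)\,dr$ of $\e\partial_\e-s$ preserves the class $o(\e^\nu)$. Therefore $\int_BU^\alpha dx-c(\alpha)G\e^\nu$ is an element of the kernel of $T(\e\partial_\e)$ plus $o(\e^\nu)$. This is the stated expansion.

Only finitely many $\alpha>0$ satisfy $\nu-\alpha\sigma\in\Lambda$. The function $c$ is meromorphic on $\mathbb C$ by \eqref{mellin} and positive on $(\nu/\sigma,\infty)$, so it has only finitely many positive zeros.
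\end{proof}

\noindent\textbf{Remark.}
For $G<\infty$, the proofs of Theorems~\ref{t1}, \ref{t4} and \ref{t5} use the geometry of the contact only through Lemma~\ref{lgeom}. So, if $\partial\Omega$ is $C^1$ near $y_0$, these theorems also hold for degenerate contact whenever \eqref{vol} is true for some finite positive $\nu$ and $G$, and with those values. For instance, if the vertical gap between $\partial B$ and $\partial\Omega$ is $(1+o(1))\sum_{j<N}|x_j|^{l_j}$ with $l_j\ge2$, then $\nu=1+\sum_j1/l_j$.

\end{document}
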